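\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}[1]{\mathbb{P}^{#1}_{\mathbb{C}}}
\newcommand{\Bir}[1]{\mathrm{Bir}_{3,#1}(\PP{3})}
\newcommand{\Cub}{\mathfrak{Bir}_3(\PP{3})}
\newcommand{\ruled}[1]{\mathfrak{ruled}_{3,#1}}
\newcommand{\E}[1]{\mathcal{E}_{#1}}
\newcommand{\Eb}[1]{\overline{\mathcal{E}_{#1}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}_2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}

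\begin{document}
\title[Components of the set of cubic birational maps]{The irreducible components of the set of cubic birational maps of $\mathbb{P}^3_\mathbb{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the set of birational maps of $\PP{3}$ of bidegree $(3,d)$ for the remaining values $d=6$, $7$, $8$, $9$. We also prove that the set of all cubic birational maps of $\PP{3}$ has exactly $23$ irreducible components, and that they have a point in common.
\end{abstract}

\maketitle

\section{Introduction}

The birational maps of $\PP{n}$ of a given degree form a quasi-projective variety (\cite{BlancFurter}), and one of the first things to ask about it is the list of its irreducible components. For $n=2$ this question is treated in \cite{BCM}. For $n=3$ a birational map $\psi$ has a second discrete invariant, the degree of its inverse, and $(\deg\psi,\deg\psi^{-1})$ is called its bidegree. \textsc{Pan}, \textsc{Ronga} and \textsc{Vust} showed that the quadratic birational maps of $\PP{3}$ fall into three components, one for each bidegree (\cite{PRV}). Recently \textsc{Grassi} and \textsc{Massarenti} found nine components for the quadratic maps of $\PP{4}$ (\cite{GM}). For quartic maps of $\PP{3}$ some components are described in \cite{DH4}.

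This article deals with the variety $\Cub$ of birational maps of $\PP{3}$ of degree exactly $3$. It is the union, for $2\leq d\leq 9$, of the sets $\Bir{d}$ of maps of bidegree $(3,d)$. \textsc{Hudson} listed $75$ families of such maps (\cite[Table VI]{Hudson}); her list does not contain every cubic map (\emph{see} \cite{DH}). \textsc{Pan} described the maps of bidegree $(3,3)$ in \cite{Pan}.

\begin{defi}
A cubic birational map is \textbf{\textit{ruled}} if the general surface of its linear system is singular along a line. The ruled maps of bidegree $(3,d)$ form the set $\ruled{d}$.
\end{defi}

\textsc{D\'eserti} and \textsc{Han} found the components of $\Bir{d}$ for $d\leq 5$ (\cite[Theorem A]{DH}): one of them is $\ruled{d}$, and for $d=3$, $4$, $5$ there are respectively one, one and three more. We settle all the other bidegrees. The general member of each component turns out to be in \textsc{Hudson}'s list, and we write $\E{i}$ for the component that corresponds to her $i$-th family. The components are constructed, independently of that list, in \S\ref{Sec:families}.

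\begin{theoalph}\label{thmA}
For $d=6$, $7$, $8$, $9$ the set $\Bir{d}$ has respectively six, five, four and four irreducible components. More precisely, the components of $\Bir{d}$ whose general element is not ruled are the following ones:
\[
\begin{array}{c|l|l}
d&\text{components}&\text{dimensions}\\ \hline
3&\E{2}&39\\
4&\E{6}&38\\
5&\E{12},\ \E{13},\ \E{23}&37,\ 38,\ 36\\
6&\E{28},\ \E{29},\ \E{30},\ \E{41},\ \E{42},\ \E{51}&37,\ 39,\ 37,\ 35,\ 36,\ 35\\
7&\E{53},\ \E{54},\ \E{57},\ \E{60},\ \E{65}&38,\ 37,\ 37,\ 34,\ 35\\
8&\E{67},\ \E{68},\ \E{69},\ \E{70}&38,\ 38,\ 35,\ 36\\
9&\E{72},\ \E{73},\ \E{74},\ \E{75}&40,\ 35,\ 37,\ 36
\end{array}
\]
\end{theoalph}

The components in the first three lines are those of \cite{DH}; our argument treats all values of $d$ at once and recovers them. The bidegree may drop under specialization, so Theorem~\ref{thmA} does not yet give the components of $\Cub$. From now on closures of sets of maps are taken in $\Cub$.

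\begin{theoalph}\label{thmB}
The set $\Cub$ has exactly $23$ irreducible components. One is the set of all ruled maps, of dimension $37$. The others are the closures of the families of Theorem~\ref{thmA}, except $\E{53}$ and $\E{68}$ which are contained in $\Eb{72}$. In particular $\dim\Cub=40$.
\end{theoalph}

The last assertion of \cite[Theorem A]{DH} is that $\ruled{3}$ meets the closure of each component of $\Bir{4}$. This holds in every bidegree $(3,d)$ with $d\geq3$, and the same maps work for all the components. For $\alpha$, $\beta$, $\gamma\in\mathbb{C}$ set
\[
\tau_{\alpha,\beta,\gamma}=\big(z_0^3:z_0^2z_1:z_0^2z_2+\alpha z_0z_1^2:z_0^2z_3+\beta z_0z_1z_2+\gamma z_1^3\big).
\]
If $\gamma\neq0$ this is a ruled element of $\Cub$, and its bidegree is $(3,3)$ unless $\gamma=\alpha\beta$.

\begin{theoalph}\label{thmC}
The maps $\tau_{\alpha,\beta,\gamma}$ with $\gamma\neq0$ belong to the closure of each family of Theorem~\ref{thmA}, and to every irreducible component of $\Cub$. In particular $\Cub$ is connected.
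\end{theoalph}

(The inclusions $\ruled{3}\subset\overline{\ruled{d}}$ for $d=4$, $5$ are in \cite{DH}.)

\medskip

The main tool of \cite{DH} is liaison. We return instead to \textsc{Cremona}'s method (\cite{Cremona, Hudson}), which builds a space transformation from one rational surface and a homaloidal net on it. When the surface is a smooth cubic, the nets are sorted by the \textsc{Weyl} group; the same is done in \cite{GM} on quartic \textsc{del Pezzo} surfaces. For $d\geq7$, however, all the surfaces of the linear system are singular, and their singularities may be complicated. The main step is to project from a double point and to control all the infinitely near singular points by one inequality (Lemma~\ref{Lem:chain}).

\subsection*{Organization of the article}
Notations, standard facts on cubic surfaces and the ruled maps are in \S\ref{Sec:def}. In \S\ref{Sec:nets} we pass from birational maps to nets and back, and in \S\ref{Sec:families} we construct the families. We show that their closures contain every non-ruled map in \S\ref{Sec:smooth} and \S\ref{Sec:double}. Theorems~\ref{thmA} and~\ref{thmB} are proved in \S\ref{Sec:comp}, and Theorem~\ref{thmC} in \S\ref{Sec:common}.

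\section{Definitions, notations and first properties}\label{Sec:def}

\subsection{Pairs}

For $\psi\in\Cub$ let $\Lambda_\psi\subset\HH^0\big(\cO_{\PP{3}}(3)\big)$ be the span of its four components. The map $\psi\mapsto\Lambda_\psi$ is a $\mathrm{PGL}(4;\mathbb{C})$-bundle over its image in the Grassmannian.

A \textbf{\textit{pair}} $(\Lambda,S)$ consists of a $4$-dimensional space $\Lambda$ of cubic forms and a surface $S$ of this linear system. Pairs form a flag variety, in which closures of sets of pairs are taken. If $S$ is integral, we denote by $\cC$ the largest $1$-cycle contained in all the intersection cycles $S\cdot S'$, where $S'\neq S$ is in $\Lambda$.

The general member of $\Lambda_\psi$ is an integral rational cubic surface. So either it is singular along a line, or it has at most rational double points (\cite[\S9.2]{Dolgachev}).

\subsection{Cubic surfaces}\label{Subsec:cubic}

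We refer to \cite[Chapters 8 and 9]{Dolgachev} and \cite{Artin} for the following facts. Let $S$ be a cubic surface with at most rational double points, $X$ its minimal resolution, and $H=-K_X$ the class of a plane section. The degree of a class is its product with $H$. The negative curves of $X$ are the $(-2)$-curves, which are contracted in $S$, and the $(-1)$-curves, which are the lines of $S$. The surface $X$ is obtained from $\PP{2}$ by six blow-ups. We write $h$ for the class of a line and $e_1,\ldots,e_6$ for the total exceptional divisors, so that $H=3h-\sum e_i$.

The blow-up of a rational double point again has at most rational double points, and has the same minimal resolution. Its exceptional divisor pulls back to the fundamental cycle of the point.

Let $T$ be the variety of all $t=(E,x_1,\ldots,x_6)$, where $E$ is a smooth plane cubic and the $x_i$ are points of $E$, not necessarily distinct. Blowing up the $x_i$ in turn on the strict transforms of $E$ gives a smooth family $(X_t)_{t\in T}$ of surfaces as above. Every $X$, with any given sequence of six blow-ups, occurs in it: take for $E$ a general plane section. We use the following subvarieties of $T$, up to the numbering of the points; $\sim$ is linear equivalence on $E$.
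\[
\begin{array}{ll}
T(\emptyset)=T,&T(2A_1)=T(A_1)\cap\{x_1=x_2\},\\
T(A_1)=\{x_1+\cdots+x_6\sim 2h\},&T(A_2A_1)=T(A_2)\cap\{x_1=x_2\},\\
T(A_2)=T(A_1)\cap\{x_4+x_5+x_6\sim h\},&T(A_1A_2)=T(A_1)\cap\{x_1=x_2=x_3\}.
\end{array}
\]
They are irreducible, because for fixed $E$ the relations can be solved for some of the $x_i$. A general point of each of them gives a general cubic surface with the indicated singularities. These surfaces depend on $19-\mu$ parameters, where $\mu$ is the number of $(-2)$-curves. The first singular point, denoted $p$, has fundamental cycle $Z=2h-\sum e_i$. The second one, denoted $p'$, has fundamental cycle $Z'=e_1-e_2$, or $Z'=e_1-e_3$ for $T(A_1A_2)$. If $p$ or $p'$ is absent, the corresponding cycle is taken to be $0$.

A class $D$ of non-negative degree has $\HH^2(D)=0$ by \textsc{Serre} duality. If moreover $\HH^1(X_{t_0},D)=0$, then $\hh^0(X_t,D)$ is constant near $t_0$. This applies to nef classes, by \textsc{Kawamata}--\textsc{Viehweg} vanishing.

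\begin{lem}\label{Lem:h0}
Let $t\in T$ and $D=ch-\sum_{i\in I}e_i$ with $c\geq0$.
\begin{itemize}
\item If $\#I<3c$, then $\HH^1(X_t,D)=0$ and $\hh^0(X_t,D)=\binom{c+2}{2}-\#I$.
\item If $\#I\geq3c$, then $\hh^0(X_t,D)$ is $1$ if $\sum_{i\in I}x_i\sim ch$, and $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The class $D-E=(c-3)h+\sum_{i\notin I}e_i$ has the same cohomology as $\cO_{\PP{2}}(c-3)$. The statement follows from the restriction sequence to the elliptic curve $E$.
\end{proof}

\subsection{Ruled maps}

If $\psi$ is ruled, \textsc{Bertini}'s theorem shows that all the members of $\Lambda_\psi$ are singular along the same line $\delta$. Then $\cC\geq4\delta$, so $\deg\psi^{-1}\leq5$. The ruled maps form a closed subset of $\Cub$. Its irreducibility is also proved in \cite{DH}.

\begin{lem}\label{Lem:ruled}
The set of ruled maps is irreducible of dimension $37$. Its general element has bidegree $(3,5)$, and is given by the cubics singular along a line $\delta$ and passing through six general points. On the blow-up of $\delta$ this system has no other base point.
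\end{lem}

\begin{proof}
The cubics singular along $\delta$ embed the blow-up of $\delta$ in $\PP{9}$ as a scroll of degree $7$. Ruled maps with double line $\delta$ are birational projections of this scroll onto $\PP{3}$.

Let $\Sigma\subset\PP{3+c}$ be any non-degenerate integral threefold of degree $c+1$, and $\Pi$ the centre of a birational projection onto $\PP{3}$. We claim that $\Pi$ is a limit of spans of $c$ general points of $\Sigma$. This is clear if $c=0$. If $c>0$, then $\Pi$ contains a point $x\in\Sigma$, for otherwise the projection would have degree $c+1$. The projection from $x$ maps $\Sigma$ birationally onto a non-degenerate threefold of $\PP{2+c}$ of degree at most $c$, hence exactly $c$. The claim follows by induction.

Conversely a general $\PP{6}$ meets the scroll transversally in seven independent points. So the span of six general points meets the scroll nowhere else, and the projection from it is birational. The dimension is $4+18+15=37$. If $f$ is the class of a plane of the scroll, the degree of the inverse is $H\cdot(H+2f)^2=5$.
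\end{proof}

\section{Homaloidal nets on cubic surfaces}\label{Sec:nets}

Let $(\Lambda,S)$ be a pair such that $S$ has at most rational double points. Then $\Lambda$ cuts a net of $\vert3H\vert$ on $X$. Every net of $\vert3H\vert$ comes from a unique $\Lambda$ containing $S$. We denote by $F$ the fixed part of the net and by $M=3H-F$ the class of its mobile part, and we set $d=M\cdot H$. The image of $F$ in $\PP{3}$ is the cycle $\cC$, of degree $9-d$.

Let $m=(m_1,\ldots,m_k)$ be the multiplicities of the mobile part at its base points $q_1,\ldots,q_k$, infinitely near ones included. The mobile part is \textbf{\textit{homaloidal}} if it maps $X$ birationally onto $\PP{2}$. In that case, on the blow-up of the $q_j$, with exceptional classes $E_j$, the nef class $L=M-\sum m_jE_j$ satisfies $L^2=1$ and $K\cdot L=-3$; that is
\begin{equation}\label{eq:noether}
\sum m_j=d-3,\qquad M^2=1+\sum m_j^2 .
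\end{equation}

\begin{defi}
The pair $(\Lambda,S)$ is \textbf{\textit{admissible}} if the mobile part is homaloidal and there is a sequence $S_r\to\cdots\to S_0=S$ of $r\geq0$ blow-ups of singular points, with fundamental cycles $Z_1,\ldots,Z_r$ on $X$, such that
\begin{itemize}
\item $F\geq2(Z_1+\cdots+Z_r)$;
\item $M\cdot R=0$ for every curve $R$ contracted by $X\to S_r$.
\end{itemize}
\end{defi}

\begin{lem}\label{Lem:adm}
Let $\psi\in\Cub$ be non-ruled, and let $S$ be general in $\Lambda_\psi$. Then $(\Lambda_\psi,S)$ is admissible and $d=\deg\psi^{-1}$.
\end{lem}

\begin{proof}
The map $\psi$ sends $S$ birationally onto a general plane, and the general mobile curve onto a general line. So the mobile part is homaloidal and $d=\deg\psi^{-1}$.

If all the members of the system are singular at some point, blow up this point, replace the system by its strict transform, and repeat. At each step the general member has multiplicity exactly $2$ at the centre, and at least one $(-2)$-curve of $X$ is extracted. The process therefore stops, on a smooth threefold $Y$ containing the strict transform $S_r$ of $S$, and $F\geq2\sum Z_i$.

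Let $B\subset Y$ be the base scheme of the transformed system. At each point of $B$ some member is smooth. Hence, outside the finite set $\Theta$ of its isolated and embedded points, $B$ is locally a divisor on a smooth surface. For $q\in B\smallsetminus\Theta$ the system thus maps onto the $2$-dimensional space $\cI_B/\mathfrak{m}_q\cI_B$. Since $\dim B\leq1$, the general member has non-zero image for all such $q$ at once, so $\cI_B\cO_{S_r}$ is invertible outside $\Theta$. The general member is also smooth at the points of $\Theta$. So $\cI_B\cO_{S_r}$ is invertible near every singular point of $S_r$, which gives the second condition.
\end{proof}

We need the converse only in the following case.

\begin{lem}\label{Lem:bir}
Assume that the singular points of $S$, if any, are of type $A_1$ or $A_2$, that $F$ contains twice their fundamental cycles, and that the mobile part is homaloidal. Then $\Lambda$ defines a birational map of bidegree $(3,d)$.
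\end{lem}

\begin{proof}
At a singular point of $S$ each cubic of $\Lambda$ vanishes, and its linear part vanishes on the tangent cone of $S$. So this cubic is singular there. Let $Y$ be the blow-up of $\PP{3}$ at these points, and $\cI$ the base ideal of the strict transform of $\Lambda$. The smooth surface $X\subset Y$ is a member of this system.

In formal coordinates $x,y,z$ such that $X=\{z=0\}$, the ideal $\cI$ is generated by $z$ and by series in $x,y$. Hence $\cI^n\cap(z)=z\cI^{n-1}$ for $n\geq1$. It follows that the scheme-theoretic preimage, under the morphism $\mathrm{Bl}_{\cI}Y\to\PP{3}$, of the plane corresponding to $S$ is the blow-up of $X$ along $\cI\cO_X$. This surface is mapped birationally onto the plane. So some fibre of $\mathrm{Bl}_{\cI}Y\to\PP{3}$ is a reduced point. Over a neighbourhood of its image the morphism is a closed immersion, hence an isomorphism. The degree of the inverse is the product of $H$ with the pull-backs of two planes, and restricting to the above surface gives $H\cdot M=d$.
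\end{proof}

Let $T'$ be one of the six varieties of \S\ref{Subsec:cubic}, and fix $M$ and $m$. Assume that for general $t\in T'$ and general points $q_j\in X_t$ the system $\vert3H-M-2Z-2Z'\vert$ is non-empty, of dimension $f$ say, and that the curves of $\vert M\vert$ with multiplicities $m_j$ at the $q_j$ form a homaloidal net. Choose $F$ in $2Z+2Z'+\vert3H-M-2Z-2Z'\vert$ and a basis of $\HH^0(X_t,H)$. These data determine a pair. We denote by
\[
\cP(T',M,m)
\]
the closure of the set of pairs so obtained; it is irreducible. Its general pair is admissible, whichever singular point is blown up first, and defines an element of $\Bir{d}$ by Lemma~\ref{Lem:bir}. The pair determines $S$, $F$ and the $q_j$, so
\begin{equation}\label{eq:dim}
\dim\cP(T',M,m)=19-\mu+f+2k .
\end{equation}

\begin{lem}\label{Lem:spec}
Let $(\Lambda,S)$ be admissible, with $X=X_{t_0}$.
\begin{enumerate}
\item Let $U$ be an irreducible variety over $T$, and $(F_u)_{u\in U}$ a family of effective divisors on the $X_u$ that contains $(X,F)$. Then $(\Lambda,S)$ is a limit of pairs with resolution $X_u$, fixed part $F_u$, and homaloidal mobile part of type $(M,m)$, where $u$ and the base points are general.
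\item Assume that $t_0\in T'$, and that $F-2Z-2Z'$ is a sum of effective divisors whose $\hh^0$ are constant on $T'$ near $t_0$. Then $\cP(T',M,m)$ is defined and contains $(\Lambda,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequences of $k$ point blow-ups of the surfaces $X_u$ form a smooth family over an irreducible base. On the fibre given by $(\Lambda,S)$ the class $L$ is the pull-back of a line by a birational morphism onto $\PP{2}$. So it is globally generated, with $\hh^0=3$ and no higher cohomology. These properties persist on nearby fibres, where $L$ still defines a birational morphism because $L^2=1$. The spaces $\HH^0(L)$ and $\HH^0(H)$ form vector bundles near this fibre. Multiplying $\HH^0(L)$ by an equation of $F_u$ and trivializing $\HH^0(H)$ gives the family of pairs required in (1).

In (2), each summand extends to a family of divisors near $t_0$ by \textsc{Grauert}'s theorem, and $Z$, $Z'$ extend as well. So (1) applies.
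\end{proof}

\section{Twenty-four families}\label{Sec:families}

We write $(a;b_1,\ldots,b_6)$ for $ah-\sum b_ie_i$; final zeros are omitted and exponents denote repetitions. For each line of \texttt{Table} 1, numbered $i$, we set $\cP_i=\cP(T',M,m)$, where $T'$ is given by the column $\mathrm{Sing}\,S$. In \textsc{Hudson}'s language a point $q_j$ with $m_j=1$, $2$, $3$ is respectively an ordinary point, a point of contact and a point of osculation.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|c|l|l|l|c|c|}
\hline
$i$&$d$&$\mathrm{Sing}\,S$&$M$&$m$&$\cC$&$f$&$\dim\E{i}$\\ \hline
2&3&$\emptyset$&$(1;0)$&$\emptyset$&sextic of genus $3$&8&39\\
6&4&$\emptyset$&$(2;1^2)$&$1$&elliptic quintic&5&38\\
12&5&$\emptyset$&$(2;1)$&$1^2$&twisted cubic $+$ line&2&37\\
23&5&$\emptyset$&$(3;1^4)$&$2$&rational quartic&3&36\\
28&6&$\emptyset$&$(3;2,1)$&$1^3$&double line $+$ line&0&37\\
41&6&$\emptyset$&$(3;1^3)$&$2,1$&three lines&0&35\\
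51&6&$\emptyset$&$(4;1^6)$&$3$&twisted cubic&2&35\\ \hline
13&5&$A_1$&$(2;1)$&$1^2$&elliptic quartic&4&38\\
29&6&$A_1$&$(2;0)$&$1^3$&plane cubic&3&39\\
30&6&$A_1$&$(3;2,1)$&$1^3$&conic $+$ line&1&37\\
42&6&$A_1$&$(3;1^3)$&$2,1$&twisted cubic&2&36\\
53&7&$A_1$&$(3;2)$&$1^4$&double line&0&38\\
57&7&$A_1$&$(3;1^2)$&$2,1^2$&conic&1&37\\
68&8&$A_1$&$(3;1)$&$2,1^3$&line&0&38\\
72&9&$A_1$&$(3;0)$&$2,1^4$&$0$&0&40\\
60&7&$A_1$&$(4;2,1^3)$&$2^2$&two lines&0&34\\
65&7&$A_1$&$(4;1^5)$&$3,1$&conic&1&35\\
70&8&$A_1$&$(4;1^4)$&$3,1^2$&line&0&36\\
75&9&$A_1$&$(5;1^6)$&$4,1^2$&$0$&0&36\\ \hline
69&8&$A_2$&$(4;2,1^2)$&$2^2,1$&line&0&35\\
73&9&$A_2$&$(4;1^3)$&$2^3$&$0$&0&35\\
74&9&$A_2$&$(4;1^3)$&$3,1^3$&$0$&0&37\\ \hline
54&7&$2A_1$&$(4;3,0,1^2)$&$1^4$&two lines&0&37\\
67&8&$A_2A_1$&$(4;3,0,1)$&$1^5$&line&0&38\\ \hline
\end{tabular}

\smallskip
\texttt{Table} 1
\end{table}

The types of the plane homaloidal nets of degree at most $5$ are
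\begin{equation}\label{eq:types}
\begin{gathered}
(1;0),\quad(2;1^3),\quad(3;2,1^4),\quad(4;3,1^6),\quad(4;2^3,1^3),\\
(5;4,1^8),\quad(5;3,2^3,1^3),\quad(5;2^6),
\end{gathered}
\end{equation}
and each of them is realized with general base points (\cite{Hudson}, \cite[Chapter 7]{Dolgachev}).

\begin{pro}\label{Pro:exist}
The twenty-four sets $\cP_i$ are defined. The number $f$ and the cycle $\cC$ of the general pair are as in \texttt{Table} $1$, and the last column equals $\dim\cP_i+12$.
\end{pro}

\begin{proof}
In each line, $a$, the non-zero $b_i$ and the $m_j$ form one of the types (\ref{eq:types}). The corresponding points of $\PP{2}$ are general, except in four cases.

$\bullet$ For $i=69$, $73$ the type is $(4;2^3,1^3)$. The points $x_1$, $x_2$, $x_3$ are collinear and the three others are general. The simple points are off the sides of the triangle of double points, and the six points are not on a conic. So the quadratic map centred at the double points turns the system into the conics through three non-collinear points.

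$\bullet$ For $i=74$, $75$ the type is $(a;a-1,1^{2a-2})$ and the multiple point $o$ is general. Blow up $o$ and perform elementary transformations at the simple points. The exceptional section acquires self-intersection $2a-3$. An irreducible curve of degree $n$, with multiplicity $n-1$ at $o$ and passing through $j$ simple points, becomes a section of self-intersection $2(n+a-j)-3$. If $j<n+a$ for all such curves, the new surface is $\mathbb{F}_1$, and our system is the pull-back of the net of lines.

For $i=74$ this holds, because no five of the six simple points are collinear and no irreducible conic contains them all. For $i=75$ six simple points lie on a smooth conic that avoids $o$, and the two others are general. So no six of them are collinear and no seven lie on a conic through $o$. Finally only one cubic singular at $o$ passes through the first six, since a pencil of such cubics would have a member containing the conic. This cubic misses the last two points.

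\smallskip

We now describe $F$. If $S$ is smooth, $F$ is nef for $i=2$, $6$, $23$, $51$. For $i=12$, $28$, $41$ it is respectively $(5;2^6)+\ell_1$, $2\ell_1+\ell_2$ and $\ell_1+\ell_2+\ell_3$, where $\ell_n=2h-\sum_{j\neq n}e_j$; the summands are disjoint. Then $f$ is given by \textsc{Riemann}--\textsc{Roch}.

If $S$ has one singular point, set $I=\{i\,\vert\,b_i=0\}$. One has
\begin{equation}\label{eq:dec}
F-2Z\sim D+\sum_{b_i\geq2}(b_i-1)e_i,\qquad D=(5-a)h-\sum_{i\in I}e_i .
\end{equation}
As the $x_i$ are distinct, the last sum in the first formula is fixed, and Lemma~\ref{Lem:h0} gives $f=\dim\vert D\vert$. Note that $D=Z+e_1$ for the families $53$ and $68$, and $D=Z$ for the family $72$. For the families $54$ and $67$ the divisor $F-2Z-2Z'$ is $(h-e_5-e_6)+e_2$ and $(h-e_4-e_5-e_6)+e_2$ respectively. The last column now follows from (\ref{eq:dim}).
\end{proof}

Let $\cP^{(d)}$ be the union of the $\cP_i$ with a given value of $d$. In the next two sections we show that every admissible pair lies in $\cP^{(d)}$.

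\section{Systems without a fixed double point}\label{Sec:smooth}

\begin{pro}\label{Pro:smooth}
A pair that is admissible with $r=0$ belongs to $\cP^{(d)}$.
\end{pro}

\begin{proof}
The surface $S$ may be singular, but $M$ and $F$ are orthogonal to all the $(-2)$-curves. Their classes are thus invariant under the finite group $W_X$ generated by the reflections in these curves.

\smallskip

\emph{Reduction to a smooth surface.} Consider the $27$ classes $\ell$ with $\ell^2=-1$ and $H\cdot\ell=1$; they are effective. If $\ell\cdot\ell'=1$, some $W_X$-translate of $\ell+\ell'$ is non-negative on all the $(-2)$-curves. It is also non-negative on the $27$ classes, hence nef. Therefore
\begin{equation}\label{eq:conic}
A\cdot(\ell+\ell')\geq0\quad\text{for every effective $W_X$-invariant class $A$.}
\end{equation}
So the classes in $\mathcal{L}=\{\ell\,\vert\,F\cdot\ell<0\}$ are pairwise orthogonal, and span a negative definite lattice. If $\ell\in\mathcal{L}$ is not a $(-1)$-curve, there is a $(-2)$-curve $R$ with $\ell\cdot R=-1$, and its reflection $\ell-R$ lies in $\mathcal{L}$. By iteration, $\hh^0(\ell)=1$ and all the components of $\ell$ lie in the span of $\mathcal{L}$. Set
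\[
N=\sum_{\ell\in\mathcal{L}}(-F\cdot\ell)\,\ell,\qquad P=F-N .
\]
The divisor $P$ is orthogonal to $\mathcal{L}$. Write $P=P_+-P_-$, with $P_\pm$ effective and without common component. Then $P_-\leq N$, so $0=P\cdot P_-\geq-P_-^2$ and $P_-=0$.

Suppose $P\cdot\ell'<0$ for one of the $27$ classes. Then $\ell'\notin\mathcal{L}$, so $N\cdot\ell'>0$ and $\ell\cdot\ell'=1$ for some $\ell\in\mathcal{L}$. This contradicts (\ref{eq:conic}) for $A=P$. Hence $P$ is nef. Lemma~\ref{Lem:spec} applies to $F=P+N$ and shows that the pair lies in $\cP(T,M,m)$.

\smallskip

\emph{Enumeration.} We may now assume that $S$ is smooth and general. Changing the blow-down to $\PP{2}$, we only need to find $M$ up to the \textsc{Weyl} group $W(E_6)$. Up to this group, a nef class $(a;b)$ satisfies $b_1\geq\cdots\geq b_6\geq0$ and $a\geq b_1+b_2+b_3$. The non-zero nef classes of degree at most $4$ are thus determined by their degree and their square, which are
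\[
(2,0),\quad(3,1),\quad(3,3),\quad(4,0),\quad(4,2),\quad(4,4).
\]
The class with invariants $(3,3)$ is $H$, which is orthogonal to no line. The group is also transitive on ordered sets of one, two or three skew lines. By (\ref{eq:noether}) one has $3\leq d\leq9$ and
\[
F^2=28-6d+\sum m_j^2,\qquad\sum m_j=d-3 .
\]
We compare with $F=P+N$, which has degree $9-d$.
\begin{itemize}
\item If $d=3$ (resp. $4$), then $M^2=1$ (resp. $2$). We get $\cP_2$ (resp. $\cP_6$).
\item If $d=5$, then $F^2\in\{0,2\}$. So $F$ is a twisted cubic plus a disjoint line ($\cP_{12}$), a rational quartic ($\cP_{23}$), or twice a conic class $\Gamma$. In the last case $M\cdot(H-\Gamma)=-1$, which is impossible.
\item If $d=6$, then $F^2\in\{-5,-3,1\}$. So $F$ is $2\ell+\ell'$, a sum of three skew lines, or a twisted cubic. We get $\cP_{28}$, $\cP_{41}$, $\cP_{51}$.
\item If $d=7$, the decomposition gives $F^2\in\{0,-2,-4\}$. This forces $m=(3,1)$ and $F=2e_1$, so $M=(9;5,3^5)$. The class $3h-2e_1-e_2-\cdots-e_6-E_1$ is effective by \textsc{Riemann}--\textsc{Roch} and has product $-1$ with $L$, a contradiction.
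\item If $d=8$, then $F$ is a line and $\sum m_j^2=19$. No partition of $5$ satisfies this.
\item If $d=9$, then $F=0$ and $m=(5,1)$. The effective class $3h-\sum e_i-2E_1$ has product $-1$ with $L$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\section{Systems with a fixed double point}\label{Sec:double}

\subsection{Surfaces with one singular point}

\begin{lem}\label{Lem:one}
Let $T'$ be $T(A_1)$, or let $T'$ be $T(A_2)$ and $M=(4;b_1,b_2,b_3)$ with $b_1b_2b_3\neq0$. If $\cP(T',M,m)$ is defined, it is contained in $\cP^{(d)}$.
\end{lem}

\begin{proof}
Write $M=(a;b)$ and consider a general pair. The class $D$ of (\ref{eq:dec}) is effective, so $a\leq5$, and the non-zero $b_i$ together with the $m_j$ form one of the types (\ref{eq:types}).

If $T'=T(A_2)$, the class $h-e_1-e_2-e_3$ is effective, so $b_1+b_2+b_3\leq4$. This leaves $\cP_{69}$, $\cP_{73}$ and $\cP_{74}$.

Let $T'=T(A_1)$. By Lemma~\ref{Lem:h0} one has $\#I\leq2$ if $a=4$, and $I=\emptyset$ if $a=5$. Suppose first that $M\cdot Z\geq3$, {\it i.e.} $\sum b_i\leq2a-3$. Then (\ref{eq:types}) gives, up to order, the following possibilities for $b$:
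\begin{itemize}
\item $a=2$: $(0)$ or $(1)$;
\item $a=3$: $(0)$, $(1)$, $(1^2)$, $(1^3)$, $(2)$ or $(2,1)$;
\item $a=4$: $(1^4)$, $(1^5)$ or $(2,1^3)$;
\item $a=5$: $(1^6)$.
\end{itemize}
In each case $m$ is determined. These are the twelve lines $A_1$ of \texttt{Table} 1.

Suppose now that $M\cdot Z\leq2$. We show that $F$ deforms to smooth cubic surfaces; Lemma~\ref{Lem:spec}(1) and Proposition~\ref{Pro:smooth} then conclude. Set
\[
\varepsilon=\sum_{b_i\geq2}(b_i-1),\qquad\kappa=D\cdot Z=2(5-a)-\#I .
\]
By (\ref{eq:dec}) one has $\varepsilon+\kappa=4-M\cdot Z\geq2$. If $\kappa<0$, then $a=3$ and $\varepsilon\leq1$, a contradiction. So $\kappa\geq0$, and either $D=0$ or $\#I<3(5-a)$. In both cases $\HH^1(D)=0$.

The divisor $F$ is the sum of $2Z$, of a member of $\vert D\vert$, and of $\varepsilon$ curves $e_i$. Restriction to $Z\simeq\PP{1}$ shows that if $\HH^1(A)=0$ and $A\cdot Z\geq1$, then $\HH^1(A+Z)=0$. We distribute the two copies of $Z$ among the other summands:
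\begin{itemize}
\item if $\varepsilon\geq2$, add one copy to each of two summands $e_i$;
\item if $\varepsilon=1$, add one copy to $e_i$ and one to $D$;
\item if $\varepsilon=0$ and $\kappa\geq3$, add both copies to $D$.
\end{itemize}
Then $F$ is a sum of effective divisors with $\HH^1=0$, and it deforms in all directions of $T$.

There remains the case $\varepsilon=0$, $\kappa=2$. Here $F\cdot Z=-2$ and $\chi(F)=\chi(D)=\hh^0(D)$. Move $x_6$ along $E$ with non-zero velocity. We get a family $\mathcal{X}\to\Delta$ over a smooth curve, with special fibre $X$ and whose general fibre is a smooth cubic surface. The curve $Z$ does not deform to first order along $\Delta$. Indeed it is disjoint from $E$, so such a deformation would make $\cO_E(2h-\sum x_i)$ trivial to first order. The normal bundle of $Z$ in $\mathcal{X}$ is therefore a non-split extension of $\cO$ by $\cO(-2)$, that is $\cO(-1)^{\oplus2}$.

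Consequently every section of a line bundle on $\mathcal{X}$ of degree $-2$ on $Z$ vanishes twice along $Z$. The sections of $\cO_X(F)$ that extend to nearby fibres thus lie in $\HH^0(F-2Z)=\HH^0(D)$. They form a space of dimension at least $\chi(F)=\hh^0(D)$, so they fill it. In particular $F$ deforms.
\end{proof}

For $a=1$ the last argument shows again that the \textsc{de Jonqui\`eres} maps of bidegree $(3,3)$ are limits of determinantal ones, as was found in \cite{DH}.

\subsection{General description}\label{Subsec:chains}

Let $(\Lambda,S)$ be admissible with $r\geq1$. Let $p$ be the first point blown up, and $Z$ its fundamental cycle. The projection from $p$ induces a birational morphism $\pi\colon X\to\PP{2}$ with $h=H-Z$. We use it to write $X=X_{t_0}$. Then $Z=2h-\sum e_i$ is disjoint from $E$, so $t_0\in T(A_1)$.

Write $M=(a;b)$. The plane curve $G=\pi_*(F-2Z)$ has degree $5-a$. Hence $1\leq a\leq5$, and the non-zero $b_i$ together with the $m_j$ form one of the types (\ref{eq:types}). As divisors,
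\begin{equation}\label{eq:G}
F-2Z=\pi^*G+\sum_{i=1}^6(b_i-1)e_i .
\end{equation}

No curve of $X$ has self-intersection less than $-2$. So each one-dimensional fibre of $\pi$ is, after renumbering, a \textbf{\textit{chain}} with components
\[
e_1-e_2,\quad\ldots,\quad e_{n-1}-e_n,\quad e_n .
\]
Since $M$ is nef, $b_1\geq\cdots\geq b_n\geq0$. Let $\nu$ be the number of zeros among $b_1,\ldots,b_n$. Let $g_1\geq\cdots\geq g_n$ be the multiplicities of the strict transforms of $G$ at the successive centres, and set $g=g_1+\cdots+g_n$.

The morphism $X\to S_1$ contracts the curves orthogonal to both $H$ and $h$. The singular points of $S_1$ thus correspond to the chains with $n\geq2$, and are of type $A_{n-1}$. Over such a point the sequence $S_r\to S_1$ consists of $s$ blow-ups, where $0\leq2s\leq n$, with fundamental cycles $e_i-e_{n+1-i}$ for $1\leq i\leq s$. We set $s=0$ if $n=1$.

\begin{lem}\label{Lem:chain}
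For every chain one has
\[
g-\nu\geq s-\eta,\qquad\text{where }\ \eta=\sum_{i\leq s}\max(b_i-1,0).
\]
If $\nu>s$, then $b_i=0$ for all $s<i\leq n$.
\end{lem}

\begin{proof}
The second condition of admissibility gives $b_{s+1}=\cdots=b_{n-s}$. If $\nu>s$, then $b_{n-s}=0$, and the last assertion follows.

The first condition says that $F-2Z-2\sum_{i\leq s}(e_i-e_{n+1-i})$ is effective. By (\ref{eq:G}), its coefficients along the $s$-th and the $(n-s)$-th components of the chain give
\[
g\geq\sum_{i\leq s}(3-b_i),\qquad g\geq n+s-\sum_{i\leq n-s}b_i ;
\]
the first inequality is trivial if $s=0$. If $\nu\leq s$, the first one yields $g\geq2s-\eta\geq\nu+s-\eta$. If $\nu>s$, then $\sum_{i\leq n}b_i=(n-\nu)+\eta$, and the second one yields $g\geq\nu+s-\eta$.
\end{proof}

Call a chain \textbf{\textit{good}} if $g\geq\nu$. For such a chain $g_1+\cdots+g_j\geq\min(j,\nu)$ for all $j$, because the $g_i$ do not increase. So $\pi^*G-\sum_{b_i=0}e_i$ is effective along a good chain.

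If a chain is not good, then $\nu\geq1$ and $\eta>s$; hence $s\geq1$ and $b_1\geq3$. By (\ref{eq:types}) there is at most one such chain.

\begin{pro}\label{Pro:double}
A pair that is admissible with $r\geq1$ belongs to $\cP^{(d)}$.
\end{pro}

\begin{proof}
We argue by induction on $a=M\cdot(H-Z)$.

\smallskip

$\bullet$ \emph{All the chains are good.} Then (\ref{eq:dec}) is a decomposition of $F-2Z$ into effective divisors. If $a=4$ and $\#I=3$, then $\sum_{i\in I}x_i\sim h$ and we take $T'=T(A_2)$. Otherwise we take $T'=T(A_1)$. By Lemma~\ref{Lem:h0} the number $\hh^0(D)$ is constant on $T'$. Lemmas~\ref{Lem:spec} and~\ref{Lem:one} give the result. This covers in particular $a\leq3$.

\smallskip

In the two remaining cases $e_1,\ldots,e_n$ is the chain that is not good. We set $Z'=e_1-e_n$; note that $x_1=\cdots=x_n$ and $b_n=0$. We shall put the pair in a set $\cP(T',M,m)$ whose general surface has a second singular point $p'$, with fundamental cycle $Z'$. For the general pair of this set we may blow up $p'$ first, which replaces $a$ by
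\[
a'=M\cdot(H-Z')=d-b_1 .
\]
If $a'<a$, the general pair lies in the closed set $\cP^{(d)}$ by induction, and so does $(\Lambda,S)$.

\smallskip

$\bullet$ \emph{One chain is not good and $a=4$.} The type is $(4;3,1^6)$. So $\eta=2$ and $s=1$, and Lemma~\ref{Lem:chain} gives $g=\nu-1$. With $J=\{i\neq n\,\vert\,b_i=0\}$ one gets a sum of two effective divisors
\[
F-2Z-2Z'=\Big(\pi^*G-\sum_{i\in J}e_i\Big)+e_n .
\]
By Lemma~\ref{Lem:h0} one has $\#J\leq3$, and $\sum_{i\in J}x_i\sim h$ in case of equality. Lemma~\ref{Lem:spec} applies with $T'=T(2A_1)$ if $\#J\leq2$, and with $T'=T(A_2A_1)$ if $\#J=3$, the two equal points being $x_1$ and $x_n$. Here $d=5+\#J$. If $\#J\leq1$, then $a'\leq3$. If $\#J=2$ we obtain $\cP_{54}$, and if $\#J=3$ we obtain $\cP_{67}$.

\smallskip

$\bullet$ \emph{One chain is not good and $a=5$.} Now $G=0$, so no $b_i$ vanishes on the other chains. The type is $(5;4,1^8)$ or $(5;3,2^3,1^3)$. All the multiplicities other than $b_1$ are at most $2$, so Lemma~\ref{Lem:chain} gives $\nu\leq\eta-s\leq b_1-2$.

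If $\nu=1$, then
\[
F-2Z-2Z'=(b_1-3)e_1+e_n+\sum_{i\neq1,n}(b_i-1)e_i
\]
has non-negative coefficients, and Lemma~\ref{Lem:spec} applies with $T'=T(2A_1)$. One has $a'=15-2b_1-\sum_{i\neq1,n}b_i$. The last sum is $4$ if $b_1=4$, and at least $5$ if $b_1=3$. So $a'\leq4$.

If $\nu=2$, then $b_1=4$, $\eta=3$ and $s=1$. By the last assertion of Lemma~\ref{Lem:chain} one has $n=3$ and $b=(4,0,0,1,1,1)$. Then $F-2Z-2Z'=(e_1-e_2)+e_3$, and Lemma~\ref{Lem:spec} applies with $T'=T(A_1A_2)$. Here $d=8$ and $a'=4$.
\end{proof}

\section{Irreducible components}\label{Sec:comp}

\subsection{Behaviour under specialization}

We use two invariants of a pair whose surface is integral.

The first one is the cycle $\cC$. The cycles $S\cdot S'$ vary continuously, so the cycle $\cC$ of a special pair contains a limit of the cycles $\cC$ of the general pairs.

The second one is defined when all the members of $\Lambda$ are singular at a point $p$ where $S$ has multiplicity $2$. Take $p=(0:0:0:1)$ and write $S=z_3Q+C$ and $S'=z_3Q'+C'$, with $Q$, $C$, $Q'$, $C'$ forms in $z_0,z_1,z_2$. Since $Q$ and $C$ are coprime, the forms
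\[
QC'-CQ',\qquad S'\in\Lambda,
\]
make up a \textbf{\textit{net of quintics}}, which depends continuously on $(\Lambda,S,p)$. In the situation of \S\ref{Subsec:chains} its fixed part is $G$, and its mobile part is the plane homaloidal net of degree $a$. Under specialization:
\begin{itemize}
\item the degree $5-a$ of the fixed part cannot decrease;
\item the largest multiplicity $\rho$ of the net of quintics at a point cannot decrease;
\item the property that $Q$ divides all the quintics is preserved.
\end{itemize}

\begin{pro}\label{Pro:incl}
The only inclusions between distinct sets $\cP_i$ are $\cP_{53}\subset\cP_{72}$ and $\cP_{68}\subset\cP_{72}$.
\end{pro}

\begin{proof}
For $i=53$, $68$, $72$ one has $G=\{Q=0\}$, so each $Q'$ is proportional to $Q$. Hence $\Lambda$ is spanned by $z_3Q+C$ and by a general homaloidal net of cubics in $z_0,z_1,z_2$. Keeping this net and making $Q$ and $C$ general gives pairs of $\cP_{72}$. This proves the two inclusions.

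Assume $\cP_i\subset\cP_j$ with $i\neq j$. The lines of \texttt{Table} 1 are distinguished by $\mathrm{Sing}\,S$, $m$ and $\cC$, so the inclusion is strict. Comparing the dimensions of the sets of pairs, the dimensions of the sets of surfaces, and the degrees of $\cC$, we get
\begin{equation}\label{eq:ineq}
\dim\cP_i<\dim\cP_j,\qquad\mu_i\geq\mu_j,\qquad d_i\leq d_j .
\end{equation}
If $\mu_j>0$, the point $p$ specializes to a singular point of the surface of a general pair of $\cP_i$, and the nets of quintics can be compared. For $i=54$, $67$ there are two such points, and both give $a\geq4$.

\begin{itemize}
\item If $\mu_j=0$, then (\ref{eq:ineq}) leaves for $(i,j)$ only $(23,12)$, $(23,28)$, $(41,28)$, $(42,28)$ and $(51,28)$.
\item If $j\in\{13,29,30,42,57\}$, then (\ref{eq:ineq}) and $a_i\leq a_j$ leave only $(13,29)$, $(42,30)$ and $(42,57)$.
\item If $j\in\{53,68,72\}$, then $Q$ divides the quintics of $\cP_i$, so $a_i\leq3$. For $i=13$, $29$, $30$, $42$, $57$ the curve $G$ is irreducible and different from $\{Q=0\}$. Hence $i\in\{53,68,72\}$, and $j=72$ by dimension.
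\item If $j\in\{54,60,67,69,73\}$, no $i$ satisfies (\ref{eq:ineq}).
\item If $j\in\{65,70,74,75\}$, then (\ref{eq:ineq}) gives $i\in\{60,65,69,73\}$. For these $i$ the curve $G$ is a line missing the base points of the homaloidal net. So $\rho=2$ for $i=60$, $69$, $73$, and $\rho=3$ for $i=65$. On the other hand $\rho\geq3$ for all four values of $j$, and $\rho=4$ for $j=75$. Only $(65,70)$ is left.
\end{itemize}
The case $(41,28)$ is impossible, since a reduced cycle cannot contain the limit of a non-reduced one. In the eight other cases left, $\cC$ is an integral curve for $\cP_i$, while for $\cP_j$ it has a component of smaller degree. This is impossible too.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

Let $\E{i}$ be the set of $\psi\in\Bir{d_i}$ such that $\Lambda_\psi$ occurs in a pair of $\cP_i$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Consider the pairs $(\Lambda_\psi,S)$, where $\psi\in\Bir{d}$ is non-ruled and $S$ is any member of $\Lambda_\psi$. By Lemma~\ref{Lem:adm} and Propositions~\ref{Pro:smooth} and~\ref{Pro:double} they lie in the closed set $\cP^{(d)}$. By Lemma~\ref{Lem:bir} they are dense in it. According to Proposition~\ref{Pro:incl} the irreducible components of $\cP^{(d)}$ are the $\cP_i$ with $d_i=d$.

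These pairs form a $\PP{3}$-bundle over the set of linear systems, and the maps form a $\mathrm{PGL}(4;\mathbb{C})$-bundle over the same set. So the components of the open set of non-ruled maps in $\Bir{d}$ correspond to these $\cP_i$. Their closures in $\Bir{d}$ are the $\E{i}$, and $\dim\E{i}=\dim\cP_i-3+15$ is given by Proposition~\ref{Pro:exist}. For $d\geq6$ no map is ruled, so there is no other component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In the same way, Proposition~\ref{Pro:incl} shows that the open set of non-ruled maps in $\Cub$ has $22$ components, whose closures are the $\Eb{i}$ with $i\neq53$, $68$. By Lemma~\ref{Lem:ruled} it remains to prove that a general ruled map $\psi$ lies in no $\Eb{j}$.

Assume that it does, and let $S$ be general in $\Lambda_\psi$. Then $(\Lambda_\psi,S)\in\cP_j$ and $\dim\E{j}\geq38$. As $\cC=4\delta$, one also has $d_j\geq5$. So $j\in\{13,29,53,67,68,72\}$. All these families have a fixed double point with $a\leq4$, which specializes to a point $p\in\delta$.

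The system $\Lambda_\psi$ has no base point on the exceptional divisor $\delta\times\PP{1}$ of the blow-up of $\delta$. So the strict transform of $S$ meets this divisor along a smooth irreducible ample curve. Thus $S$ has multiplicity $2$ at $p$, and its strict transform has finitely many points over $p$. The general mobile curve on $S$ avoids these points, and has degree $5$. The projection from $p$, which is birational on $S$, maps it onto a plane quintic. So the net of quintics of $(\Lambda_\psi,S,p)$ has no fixed part. This contradicts $a\leq4$.
\end{proof}

\section{Relations between the components}\label{Sec:common}

Let $\psi$ be a general element of one of the twenty-four families, and let $S$ be general in $\Lambda_\psi$. We shall degenerate $\psi$ by linear changes of coordinates at the source and at the target. Two kinds of lines are needed.

\begin{lem}\label{Lem:lines}
\begin{enumerate}
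\item A general line of $\PP{3}$ lies on no member of $\Lambda_\psi$.
\item The smooth locus of $S$ contains a line $\ell$ such that $\psi$ is a local isomorphism at the general point of $\ell$, and $\psi(\ell)$ is not a line.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume the contrary. The general member contains finitely many lines, and only planes contain a $2$-dimensional family of lines. So there is a $2$-dimensional family of planes that are components of members of $\Lambda_\psi$.

As $\psi$ is birational, it contracts finitely many surfaces, and each member has at most one non-contracted component, which has multiplicity $1$. The quadric residual to a general plane of the family is therefore supported on contracted surfaces, and so is constant. Thus $\Lambda_\psi$ contains the product of a quadric by a net of planes, and $\psi_{\vert S}$ is a projection from a point. Since $\psi_{\vert S}$ is birational, $S$ is singular at this point, and $d=3$. No line of \texttt{Table} 1 has both properties.

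(2) Take $\ell=2h-e_1-\cdots-e_5$ for $\E{2}$, and $\ell=h-e_3-e_5$ for the other families. This class is orthogonal to all the $(-2)$-curves, so it is a line in the smooth locus of $S$. It is not a component of $F$ (\emph{see} the proof of Proposition~\ref{Pro:exist}), it avoids the $q_j$, and \texttt{Table} 1 shows that $M\cdot\ell\geq2$. So $\psi(\ell)$ has degree at least $2$, and $\psi_{\vert S}$ is a local isomorphism onto a plane at the general point of $\ell$. Since $S$ is smooth at this point, $\psi$ is a local isomorphism there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Consider the pointed lines $(o,\ell)$ such that $\psi$ is a local isomorphism at $o$, and the branch of $\psi(\ell)$ at $\psi(o)$ has no flex. They form an irreducible variety. The point $\psi(o)$, the tangent line and the osculating plane of this branch make up a flag at the target. The differential of $\psi$ carries it to a flag at the source, which starts with $(o,\ell)$.

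Choose coordinates adapted to these two flags. In the affine chart $z_0=1$ the point $o$ is then the origin and $\ell=\{z_2=z_3=0\}$. Give $z_1$, $z_2$, $z_3$ the weights $1$, $2$, $3$. After scaling, the components of $\psi$ are
\begin{align*}
\psi_0&=1+\cdots,&\psi_2&=z_2+\alpha z_1^2+\cdots,\\
\psi_1&=z_1+\cdots,&\psi_3&=z_3+\beta z_1z_2+\gamma z_1^3+\cdots,
\end{align*}
where $\alpha\neq0$ and the dots in $\psi_n$ stand for terms of weight greater than $n$. As $\lambda$ tends to $0$, the polynomials $\lambda^{-n}\psi_n(\lambda z_1,\lambda^2z_2,\lambda^3z_3)$ tend to the components of $\tau_{\alpha,\beta,\gamma}$.

Let $V\subset\mathbb{C}^3$ be the closure of the set of triples $(\alpha,\beta,\gamma)$ obtained from all these choices. Adapted coordinates form a torsor under a connected group, so $V$ is irreducible. Rescaling the $z_n$ shows that $V$ is stable under
\[
(\alpha,\beta,\gamma)\mapsto\Big(\frac{\lambda_1^2}{\lambda_2}\,\alpha,\ \frac{\lambda_1\lambda_2}{\lambda_3}\,\beta,\ \frac{\lambda_1^3}{\lambda_3}\,\gamma\Big).
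\]

As $\psi_3$ has degree at most $3$, one has $\gamma=0$ if and only if $\psi_3$ vanishes on $\ell$. By Lemma~\ref{Lem:lines}(1) the set $V$ contains a point with $\gamma\neq0$.

Now take the line $\ell$ of Lemma~\ref{Lem:lines}(2) and a general point $o$ on it. The osculating plane is $\psi(S)$, so $\psi_3$ is an equation of $S$ and $\gamma=0$. Since $S$ is smooth along $\ell$, its \textsc{Gauss} map restricts to a morphism $\ell\to\PP{1}$ of degree $2$. This morphism is unramified at $o$, which means that $\beta\neq0$. The orbit of $(\alpha,\beta,0)$ under rescaling is then dense in the plane $\gamma=0$.

So the irreducible set $V$ contains a plane and a point outside it, and $V=\mathbb{C}^3$. Hence every $\tau_{\alpha,\beta,\gamma}$ with $\gamma\neq0$ is a limit of maps $A\psi B^{-1}$ with $A$, $B\in\mathrm{PGL}(4;\mathbb{C})$, and belongs to each $\Eb{i}$. These maps are ruled, so by Theorem~\ref{thmB} they lie on all the components of $\Cub$.
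\end{proof}

\end{document}
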